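# The structure of finitely generated soluble groups with no ℤ≀ℤ sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacoboni and Kropholler described the finitely generated soluble groups with no ℤ≀ℤ section that are abelian-by-(finite torsion-free rank). We remove this hypothesis. We obtain a structure theorem for all finitely generated soluble groups with no ℤ≀ℤ section, together with a converse. Modulo torsion the finite residual is abelian, and we show that nothing more can be said about it as an abelian group. We also prove that infinite torsion-free rank is not detected by finitely generated sections of bounded derived length or with boundedly many generators. Finally, we show that a known group in this class refutes a conjecture of Le Boudec and Matte Bon.

## 1. Introduction

Let $\mathfrak W$ be the class of finitely generated soluble groups with no section isomorphic to $\mathbb Z\wr\mathbb Z$. Write $h(G)$ for the torsion-free rank of $G$, $\tau(G)$ for its largest locally finite normal subgroup, and $R(G)$ for its finite residual.

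Modules are right modules. A module over a group algebra is *locally finite-dimensional* (l.f.d.) if it is a union of finite-dimensional submodules. Its composition factors are those of these submodules. For a finite-dimensional simple $\mathbb QG$-module $S$, let $\deg S$ be the dimension of a simple summand of $S\otimes\mathbb C$. Thus $\deg S\le\dim S$.

### Previous results

Kropholler [K1] proved that a finitely generated soluble group is minimax if and only if it has no section $C_p\wr\mathbb Z$ with $p$ prime. In [K2] he showed that the analogue for torsion-free rank fails: some $G\in\mathfrak W$ have $h(G)=\infty$. Le Boudec and Matte Bon [LM2] found torsion-free examples, with two generators and derived length three.

The strongest structural result I know is Theorem B of Jacoboni and Kropholler [JK]. It assumes that $G\in\mathfrak W$, that $h(G)=\infty$, and that

$(*)$ *$G$ has a torsion-free abelian normal subgroup whose quotient has finite torsion-free rank.*

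It produces normal subgroups $A\le K$ with $K/A$ locally finite and $G/K$ virtually torsion-free minimax, where $A=\bigoplus A_j$ and the $A_j$ are torsion-free abelian normal subgroups of finite rank. The group $K$ acts on each $A_j$ through a finite group, and its $G$-invariant subgroups of finite index have centralizers of finite rank in $A$. For each $r$, only finitely many $A_j\otimes\mathbb Q$ have a simple quotient of dimension at most $r$.

By Theorem A of [JK], every $G\in\mathfrak W$ with $h(G)=\infty$ has a residually finite quotient satisfying $(*)$. These theorems do not describe the kernel of that quotient.

### New results

Locally finite normal subgroups do not affect the existence of ℤ≀ℤ sections (Lemma 10), so it is natural to factor out $\tau(G)$.

**Theorem 1.** *Let $G\in\mathfrak W$ with $\tau(G)=1$, and let $F$ be its Fitting subgroup.*

*(a) $F$ is torsion-free, and every finite subset of $F$ lies in a nilpotent normal subgroup of $G$ of finite torsion-free rank.*

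*(b) $G$ has a characteristic subgroup $\Phi\le F$ such that $F/\Phi$ is torsion-free abelian, $C_G(F/\Phi)=F$, and*
$$(F/\Phi)\otimes\mathbb Q=\bigoplus_{j\in J}S_j$$
*with each $S_j$ simple and finite-dimensional.*

*(c) For each $r$, only finitely many $j$ have $\deg S_j\le r$. The set $J$ is infinite if and only if $h(G)=\infty$.*

*(d) $G/\Phi$ is residually finite, and $R(G)\le\Phi\cap Z(F)$.*

For any soluble group $G$, put $F_0=1$, $T_i/F_{i-1}=\tau(G/F_{i-1})$ and $F_i/T_i=\operatorname{Fitt}(G/T_i)$. Then $F_d=G$, where $d$ is the derived length. If $G\in\mathfrak W$, Theorem 1 describes every *layer* $F_i/T_i$.

**Corollary 2.** *A finitely generated soluble group $G$ has no ℤ≀ℤ section if and only if each layer $F_i/T_i$ is a union of $G$-invariant subgroups of finite torsion-free rank. In that case $R(G)$ is (locally finite)-by-(torsion-free abelian).*

The proof uses the following decomposition, which makes no assumption on $G/A$.

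**Theorem 3.** *Let $G\in\mathfrak W$, let $A$ be an abelian normal subgroup, and let $B\trianglelefteq G/A$ be locally finite or abelian. Then $A\otimes\mathbb Q$ is l.f.d. and is a direct sum of $G$-submodules*
$$V_0\oplus\bigoplus_\sigma V_\sigma .$$
*Here $\sigma$ runs over $G$-orbits of isomorphism classes of nontrivial simple $\mathbb QB$-modules. The $B$-composition factors of $V_\sigma$ lie in $\sigma$, and those of $V_0$ are trivial. Moreover:*

*(i) each $V_\sigma$ is finite-dimensional, and the projection $A\to V_\sigma$ extends to a derivation $G\to V_\sigma$;*

*(ii) for each $r$, only finitely many $V_\sigma$ have a simple quotient of degree at most $r$.*

Under $(*)$, with $B=\tau(G/A)$, the summand $V_0$ is also finite-dimensional [JK, proof of Theorem B]. Intersecting the summands with $A$ then gives the groups $A_j$ of Theorem B. In general $V_0$ can be arbitrary, as the next theorem shows.

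**Theorem 4.** *Let $\Gamma\in\mathfrak W$ be infinite and residually finite, with $\tau(\Gamma)=1$. Let $M$ be a countable $\mathbb Z$-torsion-free $\mathbb Z\Gamma$-module with $M\otimes\mathbb Q$ l.f.d. Then there are $G\in\mathfrak W$ with $\tau(G)=1$ and an epimorphism $G\to\Gamma$ such that $R(G)\cong M$ as $G$-modules.*

*If $M=0$, then $\operatorname{Fitt}(G)$ is abelian of infinite torsion-free rank and $G/\operatorname{Fitt}(G)\cong C_6^3\wr\Gamma$.*

Take $\Gamma=\mathbb Z$ with trivial action. Together with Theorem 1(d), this shows that the finite residuals of the groups $G\in\mathfrak W$ with $\tau(G)=1$ are **exactly** the countable torsion-free abelian groups. Iterating the case $M=0$ gives groups in $\mathfrak W$ with arbitrarily many layers of infinite rank, so $(*)$ is a substantial restriction.

The examples in [K2] show that finitely generated metabelian sections do not detect infinite torsion-free rank. We prove that no bound on the derived length or on the number of generators suffices.

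**Theorem 5.** *For every $n\geq1$ there is $G\in\mathfrak W$ with $h(G)=\infty$ such that every finitely generated section of infinite torsion-free rank needs more than $n$ generators and has derived length greater than $n$.*

In particular, no finite list of forbidden finitely generated sections characterizes finite torsion-free rank among finitely generated soluble groups.

Finally, let $G$ have a finite symmetric generating set $S$ and act on a set $X$. The growth of the action is $r\mapsto\max_{x\in X}|S^rx|$. Conjecture 1 of [LM1], recalled in [LM2], concerns finitely generated, virtually torsion-free soluble groups that are not virtually abelian. It asserts that all their faithful actions have at least quadratic growth.

**Theorem 6.** *This conjecture is false: there is a torsion-free group in $\mathfrak W$, not virtually abelian, with a faithful action of linear growth.*

The group in Theorem 6 is one of those constructed in [LM2]. What is new is the growth estimate for a faithful action.

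We use three theorems of Mal'cev (see [LR]).

- **(M1)** Finitely generated linear groups are residually finite.
- **(M2)** An irreducible soluble subgroup of $\mathrm{GL}_n(\mathbb C)$ has an abelian normal subgroup of index bounded in terms of $n$.
- **(M3)** Every subgroup of a polycyclic group is closed in the profinite topology.

## 2. A local-to-global principle

Kropholler [K1] calls a module *constrained* if it is l.f.d. over every cyclic subgroup. The paper [JK] uses his result that constrained rational modules are l.f.d. over finitely generated soluble groups of finite torsion-free rank. We need this without the rank hypothesis. As I recall, Brookes [Br] treats constrained modules over general finitely generated soluble groups, so I claim no priority for Corollary 8. We derive it from a combinatorial statement.

A *closure system* on a group $G$ is a family of subsets, called closed, that contains $G$ and is stable under intersections, directed unions and right translations. Let $\operatorname{cl}(X)$ be the least closed set containing $X$. Then $\operatorname{cl}(Xg)=\operatorname{cl}(X)g$, and $\operatorname{cl}(X)$ is the union of the closures of the finite subsets of $X$. Call a set *bounded* if it lies in the closure of a finite set.

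**Proposition 7.** *Let $G$ be a finitely generated soluble group with a closure system. If every cyclic subgroup is bounded, then $G$ is bounded.*

*Proof.* If $X\subseteq\operatorname{cl}(E)$ with $E$ finite, then $X\langle g\rangle$ lies in the closure of $\bigcup_{e\in E}\langle ege^{-1}\rangle e$, and so is bounded. Hence bounded sets remain bounded after right multiplication by a finitely generated abelian subgroup.

We use induction on the derived length, the trivial group being clear. Let $A$ be the last nontrivial term of the derived series, and write $x\mapsto\bar x$ for the map onto $Q=G/A$. Fix a finite symmetric generating set $S$ of $G$. Make $Q$ a graph by joining $u$ to $\bar su$ for $s\in S$. Right translations are automorphisms of this graph.

*Step 1: first use of induction.* The subsets of $Q$ with closed preimage form a closure system in which cyclic subgroups are bounded. By induction, $G=\operatorname{cl}(EA)$ for some finite nonempty set $E$. Choose a finitely generated subgroup $B\le A$ with $ES\subseteq\operatorname{cl}(EB)$. For $P\subseteq Q$ and $x\in G$, put
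$$B_P=\langle B^u:u\in P\rangle,\qquad Y(x,P)=\operatorname{cl}(ExB_P).$$
The set $Y(x,P)$ is invariant under right multiplication by $B_P$. We need two further properties.

1. If $s\in S$ and $\bar x,\overline{sx}\in P$, then $Y(sx,P)=Y(x,P)$. Indeed, $Esx\subseteq\operatorname{cl}(EBx)=\operatorname{cl}(ExB^x)\subseteq Y(x,P)$, which gives one inclusion. The other follows by symmetry.
2. If $b\in A$ and $Exb\subseteq Y(x,P)$, then $Y(x,P)b\subseteq Y(x,P)$. Indeed, $Y(x,P)b=\operatorname{cl}(ExbB_P)$, because $A$ is abelian.

By (1), $Y(1,Q)$ contains every $Ex$, so it equals $G$. Thus $G$ is the directed union of the closed sets $Y(1,D)$, where $D$ is finite, connected and contains $1$. Every bounded set lies in one of them.

*Step 2: second use of induction.* For $q\in Q$, choose a lift $g\in G$ and a finite connected set $C_q$ containing $1$ and $q$. The set $\Lambda_q=C_q\langle q\rangle$ is connected. All the sets $EB^w$ with $w\in\Lambda_q$ lie in the bounded set $E\langle g\rangle B_{C_q}\langle g\rangle$. So there is a finite connected set $D_q\ni1$ with
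$$EB^w\subseteq Y(1,D_q)\qquad(w\in\Lambda_q).\tag{3}$$

Call $P\subseteq Q$ *saturated* if $D_qu\subseteq P$ implies $\Lambda_qu\subseteq P$, for all $q,u\in Q$. The saturated sets form a closure system on $Q$, in which $\langle q\rangle$ lies in the closure of $D_q$. By induction there is a finite set $P_0$ contained in no proper saturated set. Enlarge $P_0$ so that it is connected and contains $1$.

*Step 3: conclusion.* The set $Y=Y(1,P_0)$ is bounded. Let $P$ be the connected component of $1$ in $\{u\in Q:YB^u=Y\}$. Then $P\supseteq P_0$ and $Y(1,P)=Y$.

Suppose $D_qu\subseteq P$. Then $u\in P$. Lifting a path from $1$ to $u$ in $P$ and using (1), we obtain a lift $x$ of $u$ with $Y(x,P)=Y$. For $w\in\Lambda_q$, (3) gives
$$ExB^{wu}=EB^wx\subseteq Y(1,D_q)x=Y(x,D_qu)\subseteq Y(x,P).$$
By (2), $YB^{wu}=Y$. Since $\Lambda_qu$ is connected and contains $u$, it lies in $P$.

Thus $P$ is saturated, so $P=Q$ and $Y=Y(1,Q)=G$. ∎

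**Corollary 8.** *Over any field, a constrained module for a finitely generated soluble group $G$ is l.f.d.*

*Proof.* Fix a vector $v$. Call $X\subseteq G$ closed if it contains every $g$ with $vg\in\operatorname{span}(vX)$, and apply Proposition 7. ∎

**Corollary 9.** *If $G\in\mathfrak W$ and $N_0\le N$ are normal subgroups with $N/N_0$ abelian, then $(N/N_0)\otimes\mathbb Q$ is l.f.d.*

*Proof.* Otherwise, by Corollary 8, there are $a\in N/N_0$ and $g\in G/N_0$ such that the elements $a^{g^i}$, $i\in\mathbb Z$, are linearly independent. The natural epimorphism $\mathbb Z\wr\mathbb Z\to\langle a,g\rangle$ is then injective on the base group. Every nontrivial normal subgroup of ℤ≀ℤ meets the base group, so the map is an isomorphism, a contradiction. ∎

**Lemma 10.** *Suppose $N\trianglelefteq G$ is a union of soluble normal subgroups of $G$ of finite torsion-free rank. If $G$ has a ℤ≀ℤ section, then so does $G/N$.*

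*Proof.* Let $H/L\cong\mathbb Z\wr\mathbb Z$. A nontrivial normal subgroup of ℤ≀ℤ contains a nonzero ideal of the base $\mathbb Z[t^{\pm1}]$, so it has infinite torsion-free rank. Hence $H\cap N\le L$, and $H/L$ is a quotient of $HN/N$. ∎

## 3. Abelian normal subgroups

Recall that locally finite subgroups of $\mathrm{GL}_n(\mathbb Q)$ are finite, because its finite subgroups have bounded order. Also, if a locally finite group $T$ acts trivially on a rational vector space $W$, then
$$H^n(T,W)=\operatorname{Hom}(H_n(T,\mathbb Q),W)=0\qquad(n>0).\tag{4}$$

**Lemma 11.** *Let $B\trianglelefteq Q$ be abelian or locally finite. Let $W$ be an l.f.d. $\mathbb QQ$-module whose $B$-composition factors are nontrivial and fall into finitely many isomorphism classes. Then $H^n(Q,W)=0$ for all $n$.*

*Proof.* By the Lyndon–Hochschild–Serre spectral sequence, it suffices to show that $H^*(B,W)=0$.

Suppose $B$ is abelian. The Chinese remainder theorem gives $z\in\mathbb QB$ of augmentation $1$ that annihilates all the composition factors. Then $z$ is locally nilpotent on $W$, so $1-z$ is an automorphism of $W$. But $1-z$ is central in $\mathbb QB$ and annihilates the trivial module, so it induces zero on $\operatorname{Ext}^*_{\mathbb QB}(\mathbb Q,W)$. These groups therefore vanish.

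Suppose $B$ is locally finite. By Maschke's theorem $W$ is semisimple over $B$, so a normal subgroup $B_0$ of finite index acts trivially. By (4), $H^*(B,W)=H^*(B/B_0,W)$. This vanishes because $B/B_0$ is finite and $W^B=0$. ∎

**Lemma 12.** *Let $G\in\mathfrak W$ and $r\ge1$. Up to isomorphism, only finitely many finite-dimensional simple $\mathbb QG$-modules $S$ satisfy $\deg S\le r$ and $H^1(G,S)\ne0$.*

*Proof.* The group $G$ has finitely many subgroups of each finite index. By (M2), there is therefore a normal subgroup $H$ of finite index such that $H'$ acts trivially on every $S$ of degree at most $r$.

Since $G/H'$ is finitely presented, $U=(H'/H'')\otimes\mathbb Q$ is a finitely generated module. By Corollary 9 it is finite-dimensional. Consider the exact sequence
$$0\to H^1(G/H',S)\to H^1(G,S)\to\operatorname{Hom}_G(U,S).$$
If the last term is nonzero, $S$ is a composition factor of $U$. If $H^1(G/H',S)\neq0$, then $S$ has a trivial $H$-composition factor, by Lemma 11 with $B=H/H'$. By Clifford's theorem, $S$ is then a module for the finite group $G/H$. Each case allows only finitely many $S$. ∎

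*Proof of Theorem 3.* The module $A\otimes\mathbb Q$ is l.f.d. by Corollary 9. On a finite-dimensional $G$-submodule $W$, the image of $\mathbb QB$ is commutative or semisimple. So $W$ is canonically a direct sum of $B$-submodules, one for each isomorphism type of composition factor, and $G$ permutes these summands. Grouping them into orbits and taking the union over $W$ gives the decomposition. Every orbit $\sigma$ that occurs is finite.

By Lemma 11, $H^2(G/A,V_\sigma)=0$. The exact sequence
$$H^1(G,V_\sigma)\to\operatorname{Hom}_G(A,V_\sigma)\to H^2(G/A,V_\sigma)$$
shows that the projection $A\to V_\sigma$ extends to a derivation $\delta$. We now use finite generation, as in [JK]. The values of $\delta$ on a finite generating set of $G$ generate a submodule containing $\delta(G)$, and $\delta(A)$ spans $V_\sigma$. So $V_\sigma$ is finitely generated, hence finite-dimensional. This proves (i).

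If $S$ is a simple quotient of $V_\sigma$, the induced derivation $G\to S$ is nonzero on $A$, so it is not inner. Different orbits $\sigma$ give non-isomorphic modules $S$. Thus (ii) follows from Lemma 12. ∎

## 4. Proof of the structure theorem

We use the Mal'cev correspondence. A torsion-free locally nilpotent group $P$ has a locally nilpotent rational Lie algebra $\mathfrak L=\mathbb Q\log P$. The map $\log$ is injective and commutes with automorphisms, and multiplication is given by the Baker–Campbell–Hausdorff formula. Conjugation by $x$ acts as $\exp(-\operatorname{ad}\log x)$. If $N_0\le N$ are normal in $P$ and $N/N_0$ is abelian, then
$$\mathbb Q\log N/\mathbb Q\log N_0\cong(N/N_0)\otimes\mathbb Q.$$
Also $\mathfrak L/[\mathfrak L,\mathfrak L]\cong(P/P')\otimes\mathbb Q$.

Let $G\in\mathfrak W$ with $\tau(G)=1$.

**Part (a).** Let $P$ be the Hirsch–Plotkin radical of $G$, its largest locally nilpotent normal subgroup. It contains $F$, and it is torsion-free because $\tau(G)=1$. Let $\mathfrak L$ be its Lie algebra.

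The derived series of $P$ gives a finite filtration of $\mathfrak L$ whose factors are l.f.d., by Corollary 9. An extension of constrained modules is constrained, so $\mathfrak L$ is l.f.d. by Corollary 8.

Let $I$ be a finite-dimensional $G$-submodule of $\mathfrak L$. For $x\in P$, it is invariant under the locally unipotent operator $\exp(\operatorname{ad}\log x)$, and hence under its logarithm. So $I$ is an ideal, and it is nilpotent because it is finite-dimensional. Therefore
$$E_I=\{x\in P:\log x\in I\}$$
is a nilpotent normal subgroup of $G$ with $h(E_I)=\dim I$. The group $P$ is the directed union of these subgroups. This proves (a) and shows that $P=F$.

**The subgroup $\Phi$.** Consider all derivations $\delta:G\to S$, where $S$ is a finite-dimensional simple $\mathbb Q[G/F]$-module. Each restriction $\delta|_F$ is a $G$-equivariant homomorphism. Let $\Phi\le F$ be the intersection of their kernels. It is characteristic in $G$, and $F/\Phi$ is torsion-free abelian.

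The module $V=(F/\Phi)\otimes\mathbb Q$ is l.f.d. and embeds in a product of simple modules. Each finite-dimensional submodule embeds in a finite subproduct. So $V$ is semisimple, say $V=\bigoplus_{j\in J}S_j$ with each $S_j$ simple and finite-dimensional.

Each $S_j$ is mapped nontrivially by some $\delta|_F$. Inner derivations vanish on $F$, so $H^1(G,S_j)\ne0$. For a given $S$, the space of derivations $G\to S$ has finite dimension $m$, and a basis of it embeds the $S$-isotypic component of $V$ in $S^m$. So multiplicities are finite. Lemma 12 now gives the first assertion of (c).

**The equality $C_G(F/\Phi)=F$.** This is an analogue of Gaschütz's theorem for finite soluble groups. Suppose it fails. By solubility there is $N\trianglelefteq G$ with $F<N\le C_G(F/\Phi)$ and $N/F$ abelian. Call an l.f.d. module *$N$-unipotent* if all its $N$-composition factors are trivial.

Apply Theorem 3 to $G/F'$, with $A=F/F'$ and $B=N/F$. Suppose some $V_\sigma$ is nonzero, and let $S$ be a simple quotient of it. By Theorem 3(i), the map $F\to S$ is the restriction of a derivation, so it kills $\Phi$. Thus $S$ is a quotient of $V$, and $N$ acts trivially on it. This contradicts the definition of $V_\sigma$. Hence $\mathfrak L/[\mathfrak L,\mathfrak L]$ is $N$-unipotent.

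The algebra $\mathfrak L$ need not be nilpotent, so we pass to its finite-dimensional submodules $I$. The quotient $\mathfrak L/C_{\mathfrak L}(I)$ is a finite-dimensional nilpotent Lie algebra. Its lower central factors are quotients of tensor powers of its abelianization, so it is $N$-unipotent. The same then holds for its submodule $I/Z(I)$, and for $[I,I]$, which is a quotient of $(I/Z(I))^{\otimes2}$. Since $[\mathfrak L,\mathfrak L]$ is the union of the $[I,I]$, all of $\mathfrak L$ is $N$-unipotent.

Let $H\le N$ be finitely generated. Choose $I$ such that $E_I$ contains the commutators of the generators of $H$. Then $H'\le E_I$. The $G$-submodules $I_0=I$ and $I_{k+1}=[I_k,N]$ descend to $0$, and they are ideals of $\mathfrak L$. For $x\in E_{I_k}$ and $n\in N$ we have $\log x^n\equiv\log x\pmod{I_{k+1}}$, so $[x,n]\in E_{I_{k+1}}$. Therefore $H$ is nilpotent.

Thus $N$ is locally nilpotent, so $N\le P=F$, a contradiction. This proves (b).

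**The rest of (c).** If $J$ is infinite, then $h(G)=\infty$. If $J$ is finite, then $G/F$ acts faithfully on a finite-dimensional semisimple module, so it is virtually abelian by (M2). It is therefore finitely presented, and $F$ is the normal closure of a finite set. By (a), $h(F)<\infty$, so $h(G)<\infty$.

**Part (d).** Each derivation $\delta:G\to S$ used to define $\Phi$ gives an affine action of $G$ on $S$. An element acting trivially in all these actions centralizes $V$. It therefore lies in $F$, and hence in $\Phi$. So $G/\Phi$ embeds in a product of finitely generated linear groups, and is residually finite by (M1). In particular $R(G)\le\Phi$.

By (M1) again, $R(G)$ acts trivially on every finite-dimensional submodule of $\mathfrak L$. So it centralizes $F$. This proves Theorem 1. ∎

*Proof of Corollary 2.* Necessity is Theorem 1(a) applied to each $G/T_i$. Sufficiency follows by applying Lemma 10 successively to the factors of $1\le T_1\le F_1\le\dots\le F_d=G$. Finally, $R(G)$ maps into $R(G/T_1)$, which is torsion-free abelian by Theorem 1. ∎

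## 5. Prescribing the finite residual

We prove Theorem 4. The construction is a diagonal product in the manner of Brieussel and Zheng [BZ], followed by an identification of centres. The idea of prescribing a central subgroup in this way goes back to P. Hall.

**The building blocks.** Let $U=\mathbb Z^2$, with standard basis $u_1,u_2$, and let $\theta\in\mathrm{SL}_2(\mathbb Z)$ have order $6$. Then $1-\theta=\theta^{-1}$, and no nontrivial power of $\theta$ fixes a nonzero vector.

Let $m_1,m_2,\dots$ list every element of $M$ infinitely often. The submodule $M_j=m_j\mathbb Z\Gamma$ has finite rank. Define $H_j=(M_j\otimes U)\times U\times M_j$ with multiplication
$$(v,u,z)(v',u',z')=(v+v',\,u+u',\,z+z'+\langle v,u'\rangle),$$
where $\langle m\otimes u,u'\rangle=\det(u,u')\,m$. The group $\Gamma$ acts on $H_j$ through $M_j$, and $\theta$ acts through $U$. These actions commute, so $\Gamma$ acts on $E_j=H_j\rtimes\langle\theta\rangle$. The third factor $M_j$ is central in $E_j$.

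Put $v_j=(m_j\otimes u_1,0,0)$ and $w=(0,u_2,0)$. Both $\theta v_j$ and $\theta w$ have order $6$.

**The diagonal product.** Choose normal subgroups $\Gamma=\Gamma_0>\Gamma_1>\cdots$ of finite index, with trivial intersection and $|\Gamma_{j-1}:\Gamma_j|\ge3$. Choose $x_j,y_j\in\Gamma_{j-1}$ such that $1,x_j,y_j$ are distinct modulo $\Gamma_j$.

Let $X_j=\Gamma/\Gamma_j$ and $\Pi_j=E_j^{X_j}$, with $\Gamma$ acting by $f^\gamma(x\gamma)=f(x)^\gamma$. Write $\iota_j(e)$ for the element of $\Pi_j$ with value $e$ at the trivial coset and $1$ elsewhere. In $(\prod_j\Pi_j)\rtimes\Gamma$, put
$$a=(\iota_j(\theta))_j,\qquad b=(\iota_j(\theta v_j)^{x_j})_j,\qquad c=(\iota_j(\theta w)^{y_j})_j .$$
Let $K$ be generated by the $\Gamma$-conjugates of $a,b,c$, and let $G_0=K\rtimes\Gamma$. This group is finitely generated and soluble.

Any finitely many of the elements $a^\gamma,b^\gamma,c^\gamma$ have pairwise disjoint supports in $X_j$ for all large $j$. Hence $K'\le\bigoplus_jH_j^{X_j}$. For the same reason, the images of these elements in $\prod_j\langle\theta\rangle^{X_j}$ are independent over $\mathbb Z/6$. It follows that
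$$K'=K\cap\prod_jH_j^{X_j},\qquad G_0/K'\cong C_6^3\wr\Gamma.\tag{5}$$
Each $\Pi_j$ has finite torsion-free rank, so two applications of Lemma 10 give $G_0\in\mathfrak W$.

We have $x_ix_j^{-1}\in\Gamma_i$ only when $i=j$, and likewise for the $y_j$. So $K'$ contains
$$f_j=[a,b^{x_j^{-1}}]=\iota_j\big(v_j(1-\theta)\big),\qquad g_j=[a,c^{y_j^{-1}}]=\iota_j\big(w(1-\theta)\big).$$
Since $1-\theta$ has determinant $1$, we get $[f_j,g_j]=\iota_j(0,0,m_j)$.

**Identifying the centres.** Let $Z=\bigoplus_jM_j^{X_j}$ be the sum of the central third factors. Adding all coordinates gives a $\Gamma$-equivariant epimorphism $Z\to M$. Let $Z_0$ be its kernel, and set
$$G=G_0Z_0/Z_0\in\mathfrak W.$$
The image of $[f_j,g_j]$ is $m_j$. So $G$ contains $Z/Z_0=M$, and acts on it through $\Gamma$.

Fix $m\in M$ and a finite quotient of $G$. There are $i\ne j$ with $m_i=m_j=m$ such that $f_i$ and $f_j$ have the same image in this quotient. The image of $m=[f_j,g_j]$ then equals that of $[f_i,g_j]=1$. Hence $M\le R(G)$.

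Conversely, $G_0$ acts affinely on each finite-dimensional space
$$\big((M_j\otimes U)\oplus U\big)^{X_j}\otimes\mathbb Q.$$
An element of $K$ acting trivially on all these spaces has all its values in the central factors $M_j$. By (5) it lies in $K'$, so it has finite support and belongs to $Z$. Thus $G/M$ embeds in the product of $\Gamma$ and a family of finitely generated linear groups. It is residually finite, so $R(G)=M$.

**Torsion.** Since $\tau(\Gamma)=1$, the subgroup $\tau(G)$ lies in the image of $K$. The image of $K'$ is an extension of $M$ by a torsion-free abelian group. It is therefore a torsion-free normal subgroup, so it meets $\tau(G)$ trivially and is centralized by it.

By (5), an element of $K\smallsetminus K'$ involves a nontrivial power of $\theta$ at some coordinate $x\in X_j$. Even modulo $Z$, it fails to commute with the $\Gamma$-conjugate of $g_j$ supported at $x$. Hence $\tau(G)=1$.

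**The case $M=0$.** Now $G=G_0$, and $K'$ is torsion-free abelian of infinite rank. It is self-centralizing: elements of $K\smallsetminus K'$ were just treated, and an element outside $K$ moves the support of $g_j$ for large $j$.

A nilpotent normal subgroup acts unipotently on $K'$, by Fitting's lemma, and acts on each $U^{X_j}$ through a finite group. It therefore centralizes $K'$. So $\operatorname{Fitt}(G)=K'$, and (5) completes the proof. ∎

## 6. Small sections do not detect infinite rank

Theorem 5 follows from the next proposition, applied to the integer unitriangular group of degree $2^n+1$. Its subgroups of finite index have derived length $n+1$ and abelianization of rank $2^n>n$.

**Proposition 13.** *Let $\Gamma\neq1$ be a torsion-free polycyclic group. There is $G\in\mathfrak W$ with $h(G)=\infty$ such that every finitely generated section of infinite torsion-free rank maps onto a subgroup of finite index in $\Gamma$.*

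*Proof.* Enumerate the cosets of subgroups of infinite index in $\Gamma$ as $\Omega_1,\Omega_2,\dots$. This list includes all singletons. The set $\Omega_1\cup\dots\cup\Omega_j$ is profinitely closed by (M3). It is proper by B. H. Neumann's lemma that finitely many cosets of subgroups of infinite index cannot cover a group. So we can choose descending normal subgroups $\Gamma_j$ of finite index, with trivial intersection, and elements $x_j$ with
$$x_j\Gamma_j\cap(\Omega_1\cup\dots\cup\Omega_j)=\varnothing.\tag{6}$$

Let $D=\langle\alpha,\beta\mid\alpha^2,\beta^2\rangle$, so that $D'\cong\mathbb Z$. Put $X_j=\Gamma/\Gamma_j$ and $\Pi_j=D^{X_j}$. With notation as in Section 5, let
$$a=(\iota_j(\alpha))_j,\qquad b=(\iota_j(\beta)^{x_j})_j,\qquad G=\langle a,b,\Gamma\rangle=K\rtimes\Gamma.$$

The $\Gamma$-conjugates of $a$ commute with one another, as do those of $b$. The elements $a^\gamma$ and $b^{\gamma'}$ commute in $\Pi_j$ unless $\gamma\gamma'^{-1}\in x_j\Gamma_j$. By (6), therefore, $K'\le\bigoplus_j(D')^{X_j}$. The group $K'$ projects nontrivially to every summand, so $h(G)=\infty$. Since $K/K'$ has exponent $2$, Lemma 10 gives $G\in\mathfrak W$.

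Consider a finitely generated section $H/L$ with $h(H/L)=\infty$. We may take $H$ finitely generated. Let $P$ be its image in $\Gamma$.

*Claim 1: $P$ has finite index.* There is a finite set $Y\subseteq\Gamma$ with $H\le K_1\rtimes P$, where
$$K_1=\langle a^{yp},b^{yp}:y\in Y,\ p\in P\rangle.$$
If $P$ has infinite index, then $YPY^{-1}$ is a finite union of sets $\Omega_i$. By (6), $K_1$ has abelian image in $\Pi_j$ for all large $j$. Then $h(K_1')<\infty$, so $h(H)<\infty$, a contradiction.

*Claim 2: $L\le K$.* Put $N=H\cap K$ and $A=H\cap K'$. As $P$ is finitely presented, $N$ is the normal closure in $H$ of finitely many elements $k_1,\dots,k_e$.

The group $H$ acts on $\bigoplus_j\mathbb Q^{X_j}\supseteq A\otimes\mathbb Q$ by signed permutations, and $N$ acts by sign changes. There is a number $s$ such that each $k_i$ changes at most $s$ signs in each $X_j$.

Since $h(H/A)<\infty$, the module $W=(A/(A\cap L))\otimes\mathbb Q$ is infinite-dimensional. The group $L$ acts trivially on it. By Maschke's theorem $\bigoplus_j\mathbb Q^{X_j}$ is semisimple, so we may identify $W$ with a submodule of it.

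Suppose that $l\in L$ has image $\gamma\ne1$ in $\Gamma$. For all large $j$, the order of $\gamma$ modulo $\Gamma_j$ exceeds $s$. Fix such a $j$, and suppose that some vector of $W$ has a nonzero coordinate at $x\in X_j$. All conjugates of $k_i$ by powers of $l$ act identically on $W$, so they have the same sign at $x$. This sign must be $+1$, since otherwise $k_i$ would change the sign at every point of $x\langle\gamma\rangle$.

Hence all the spaces $W(k_i-1)$ lie in finitely many of the summands $\mathbb Q^{X_j}$. So does the submodule $[W,N]$ that they generate. Therefore $\overline W=W/[W,N]$ is infinite-dimensional.

By (4) for $N/A$ and the inflation–restriction sequence, the natural map $A\to\overline W$ extends uniquely to a homomorphism $N\to\overline W$. By uniqueness, this homomorphism is $H$-equivariant. So $\overline W$ is generated as a module by the images of $k_1,\dots,k_e$. Being l.f.d., it is finite-dimensional, a contradiction.

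The two claims show that $H/L$ maps onto the finite-index subgroup $P$. ∎

## 7. A faithful action of linear growth

We prove Theorem 6. Let $D=\langle\alpha,\beta\rangle$ be as above, and let $Z_n=\mathbb Z/(2n+2)$ for $n\ge1$. Let $\sigma_n\in D^{Z_n}$ have value $\alpha$ at $0$, value $\beta$ at $n$, and value $1$ elsewhere. Let $t_n$ be the shift by $1$. Define
$$G=\langle s,t\rangle\le\mathbb Z\times\prod_{n\ge1}(D\wr Z_n),\qquad s=(1,(\sigma_n)_n),\quad t=(0,(t_n)_n).$$
This is the group of [LM2] with parameters $d_n=n+1$ and $k_n=2n+2$. We first recall their proof that it is torsion-free.

Write $g\in G$ as $wt^m$, where $w$ is a word in the elements $s_i=t^ist^{-i}$. If $m\ne0$, the images of $g$ in the groups $Z_n$ have unbounded order. If $m=0$, let $I$ be the set of $i$ for which $s_i$ has odd exponent sum in $w$.

- If $I=\varnothing$, then $g$ lies in the torsion-free group $\mathbb Z\times\prod_n(D')^{Z_n}$.
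- If $|I|=1$, then the first coordinate of $g$ is odd.
- If $|I|\ge2$, put $n=\max I-\min I$. In the $n$th factor, the value of $g$ at $\max I$ lies in $\alpha\beta D'$, so it has infinite order.

Thus $G$ is torsion-free. The images of the $s_i$ in $\prod_n(D/D')^{Z_n}$ generate an infinite elementary abelian group, so $G$ is not virtually abelian. Each $[s_i,s_k]$ is trivial in the $n$th factor when $n>|i-k|$, and all the $s_i^2$ are equal. Hence $G\in\mathfrak W$ by Lemma 10.

Now let $D\wr Z_n$ act on $Z_n\times D$ by
$$f\cdot(x,d)=(x,f(x)d),\qquad t_n\cdot(x,d)=(x+1,d).$$
This action is faithful. Letting the factor $\mathbb Z$ act on itself, we obtain a faithful action of $G$ on
$$X=\mathbb Z\sqcup\bigsqcup_{n\ge1}(Z_n\times D).$$

The Schreier graph on $Z_n\times D$ consists of cycles of length $2n+2$, indexed by $d\in D$. Cycle $d$ is joined by an edge to cycle $\alpha d$ at position $0$, and to cycle $\beta d$ at position $n$. The Cayley graph of $D$ with respect to $\{\alpha,\beta\}$ is a line, so the cycles form a chain. Crossing a cycle from one junction to the other and moving to the next cycle takes at least $n+1$ steps.

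Consider a ball of radius $r$. Projection to $Z_n$ does not increase distances, so the ball contains at most $2r+1$ points of the cycle through its centre and of each of the two neighbouring cycles. It meets at most $2r/(n+1)$ other cycles. Its size is therefore at most
$$3(2r+1)+\frac{2r}{n+1}(2n+2)=10r+3.$$
This bound is independent of $n$, and it also holds on the orbit $\mathbb Z$. So the action has linear growth. ∎

The action has infinitely many orbits. This is unavoidable, since [LM1] proves the conjecture for actions with finitely many orbits.
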